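\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\GR}{\Gamma_{\R}}
\newcommand{\dm}{\,d^{\times}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The Ishii--Stade formulas]
{A short proof of the Ishii--Stade formulas for archimedean zeta integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ishii and Stade computed the class one zeta integrals at a real place for
$SO_{2n+1}\times GL_{n+\ell}$ and $GL_n\times GL_{n-1+\ell}$, where
$\ell=-1,0,1$. We give a short proof of all of their formulas, in which no
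multiple Barnes integral occurs.

The main point is that the Pieri-type identity for $SO_{2n+1}$, on which the
original proof rests, is unnecessary. Divided by the Rankin--Selberg $L$-factor,
the integral for $SO_{2n+1}\times GL_n$ is independent of the last orthogonal
parameter, and therefore, by symmetry, of all of them. Its value can then be read
off from a single pole. The unipotent integrals that occur for $\ell=-1$ are
evaluated by unfolding a Jacquet integral.
\end{abstract}

\maketitle

\section*{Introduction}

The Rankin--Selberg integrals for $SO_{2n+1}\times GL_m$, constructed in
\cite{GPR}, \cite{Gin} and \cite{So}, unfold to products of local integrals of
Whittaker functions. To pass from a global integral to an $L$-function, one has to
compare each local integral with the local $L$-factor. For class one principal
series at a real place, with parameters $a\in\C^m$ and $b\in\C^n$, Ishii and Stade
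\cite{IS2} made this comparison when $\ell=m-n$ is $-1$, $0$ or $1$. Put
$\GR(s)=\pi^{-s/2}\Gamma(s/2)$. Their main theorem says that the local integral is
\[
 \frac{\prod_{j=1}^m\prod_{k=1}^n\GR(s+a_j+b_k)\,\GR(s+a_j-b_k)}
      {\prod_{1\le j<k\le m}\GR(2s+a_j+a_k)}
\]
if $\ell=0$ or $1$, and is this quotient times a single Barnes integral if
$\ell=-1$. They obtained parallel formulas for $GL_n\times GL_{n-1+\ell}$.

The formulas for $GL_n\times GL_{n-1}$ and $GL_n\times GL_n$ go back to Stade
\cite{St2}, \cite{St3}, and now have several proofs; see Gerasimov, Lebedev and
Oblezin \cite{GLO1}, O'Connell, Sepp\"al\"ainen and Zygouras \cite{OSZ}, and Ishii
and Miyazaki \cite{IM}. For the orthogonal formula, which Bisi and Zygouras
\cite{BZ} have applied to random polymers, we know of no proof in general rank
other than the original one. That proof lowers the ranks of the two groups in turn.
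One step uses an analog of Pieri's rule for $GL_n$. The other uses a much harder
analog for $SO_{2n+1}$ \cite[Proposition 1.10]{IS2}, obtained by successive
transformations of a $(4n-3)$-fold Barnes integral. The recent work \cite{IS3} on
$SO_{2n}\times GL_n$ likewise depends on an orthogonal Pieri rule.

Here we use only the rule for $GL_n$. Take $m=n$. The easier of the two steps
shows that the zeta integral, divided by the numerator above, does not depend on
$b_n$. The Whittaker function is symmetric in $b_1,\dots,b_n$, so this ratio does
not depend on $b$ at all. We may therefore choose $b$ so that the integral is on
the point of diverging. Its residue there is, by monotone convergence, a zeta
integral of rank $n-1$, and this determines the ratio.

For $\ell=-1$ we keep the idea of \cite{IS2}, which is to reduce to $\ell=0$ by a
Mellin transform in one extra variable. The reduction was made there through
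explicit Iwasawa decompositions and a further recursive formula for Whittaker
functions. We obtain it by computing one integral over $GL_n(\R)/O(n)$ in both
upper and lower triangular coordinates.

Our tools come from earlier work. The positive kernels that we use in place of
Mellin transforms are those of Givental \cite{Giv} and of \cite{GLO2}; see also
\cite[Appendix A]{BZ}. Proposition \ref{pieri} and the substitution that proves it
are from \cite{GLO1}. Identity \eqref{step} is \cite[Proposition 3.1(1)]{IS2}, and
the recursions in Section 2 are those of \cite{IS2}, carried out on the torus.
Finding an unknown factor from a pole is an old device, familiar from proofs of
Selberg's integral. What we add is the argument of Section 3, which removes the
orthogonal Pieri rule, and the treatment of the unipotent integrals.

Section 1 defines the Whittaker functions and proves what we need about them.
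Section 2 treats $GL_n\times GL_m$. Section 3, which is independent of Section 2,
proves the main result, Theorem \ref{main}. The symmetry of Whittaker functions in
their parameters is classical, but the appendix gives a direct proof. Thus for
$\ell=0,1$ everything is derived from the recursive formulas that define the
functions. For $\ell=-1$ we also quote Jacquet's integral \eqref{jacquet}. Numbered
references to \cite{IS2} are to its arXiv version of February 2011.

\section{Formulas for Whittaker functions}

\subsection{Class one Whittaker functions}

For $t\in\R_+^n$ we put
\[
 [t]=t_1\cdots t_n,\qquad \delta(t)=\prod_{j<k}\frac{t_j}{t_k},\qquad
 d^\times t=\prod_{j=1}^n\frac{2\,dt_j}{t_j},\qquad
 \pr{f}{g}=\int_{\R_+^n}f(t)g(t)\dm t,
\]
and we identify $t$ with $\diag(t_1,\dots,t_n)$. The space $\R_+^0$ is a point of
mass one. Euler's integral reads
\begin{equation}\label{euler}
 \int_{\R_+}r^ce^{-\pi Ar^2}\dm r=A^{-c/2}\,\GR(c)\qquad(A,c>0).
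\end{equation}
For $a\in\C^n$ we write $a+s=(a_1+s,\dots,a_n+s)$ and
\[
 L(s,a)=\prod_{j=1}^n\GR(s+a_j).
\]

Let $G(r_1,r_2,\dots,r_p)=\exp\bigl(-\pi\sum_{j<p}r_j^2/r_{j+1}^2\bigr)$. For
$t\in\R_+^n$, and $u$ in either $\R_+^{n-1}$ or $\R_+^n$, define
\[
 k_c(t,u)=\bigl([t]/[u]\bigr)^c\,G(t_1,u_1,t_2,u_2,\dots),
\]
where the sequence ends with $t_n$ in the first case and with $u_n$ in the second.
We shall use the operators
\begin{align*}
 Q_cf(t)&=\int_{\R_+^{n-1}}k_c(t,u)f(u)\dm u, & Rf(t)&=f(t,1),\\
 T_cf(u)&=\int_{\R_+^{n}}k_c(t,u)f(t)\dm t, & Ef(t)&=e^{-\pi t_n^2}f(t).
\end{align*}
Here $Q_c$ adds a variable, $R$ removes one, and $T_c$ and $E$ preserve their
number. For $a,b\in\C^n$, define functions on $\R_+^n$ by
$\Psi_\emptyset=\Phi_\emptyset=1$ and
\begin{equation}\label{def}
 \Psi_a=Q_{a_1}\Psi_{(a_2,\dots,a_n)},\qquad
 \Phi_b=R\,Q_{-b_n}Q_{b_n}\Phi_{(b_1,\dots,b_{n-1})}.
\end{equation}
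With $t^*=(t_n^{-1},\dots,t_1^{-1})$, the form of the kernel gives
\begin{equation}\label{shift}
 \Psi_{a+s}(t)=[t]^s\Psi_a(t),\qquad \Psi_a(t^*)=\Psi_{-a}(t).
\end{equation}

Let $X\subset GL_n(\R)$ be the upper triangular unipotent group, and let
$\psi(\xi)=\exp(2\pi i\sum_j\xi_{j,j+1})$. The \emph{extension} of a function $f$
on $\R_+^n$ is the function $F$ on $GL_n(\R)$ given by
\[
 F(\xi t\kappa)=\psi(\xi)\,\delta(t)^{1/2}f(t)\qquad(\xi\in X,\ \kappa\in O(n)).
\]
Let $\iota$ embed $GL_n(\R)$ in the split group $SO_{2n+1}(\R)$ as the standard
Siegel Levi subgroup. By \cite[Theorem 14]{IS1} and \cite[Theorem 3.1]{I}, the class
one Whittaker functions are as follows. On $GL_n(\R)$, the function $W_a^A$ is the
extension of $\Psi_a$. On $SO_{2n+1}(\R)$, the function $W_b^B$ is the one for which
$|\det g|^{-n/2}W_b^B(\iota(g))$ is the extension of $\Phi_b$.

\begin{rem}
These are the normalizations of \cite{IS2}, where $\Psi_a$ and $\Phi_b$ are called
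$\widehat W^A_{n,a}$ and $\widehat W^B_{n,b}$ and are written in the coordinates
\[
 y_j=t_j/t_{j+1}\quad(j<n),\qquad y_n=t_n .
\]
To recover the recursions printed there, take $t_{j+1}^2/(\pi u_j^2)$ as the
variables of integration for $\Psi_a$. For $\Phi_b$ take $v_j^2/(\pi t_j^2)$ and
$v_{j+1}^2/(\pi z_j^2)$, where $v$ and $z$ are integrated in $Q_{-b_n}$ and
$Q_{b_n}$ respectively. In rank one, $\Phi_b(t)=2K_b(2\pi t)$. This agrees with
\cite[Proposition 1.7]{IS2}; the index $b_1/2$ in \cite[Proposition 1.3]{IS2} is a
misprint.
\end{rem}

\subsection{Convergence and symmetry}\label{conv}

We call a continuous function $f$ on $\R_+^n$ \emph{rapidly decreasing} if there is
an $M\ge0$ such that $f(t)\ll\prod_jy_j^{-N_j}$ for each choice of
$N_1,\dots,N_n\ge M$.

\begin{lem}\label{decay}
The integrals \eqref{def} converge absolutely, and $R\Psi_a$, $E\Psi_a$ and
$\Phi_b$ are rapidly decreasing. If $f$ is rapidly decreasing, then
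$\pr{f}{\Psi_{a+s}}$ converges absolutely for large $\re s$.
\end{lem}

\begin{proof}
We have $|k_c|=k_{\re c}$. For real $c$, the operator $Q_c$ sends a real monomial
to a monomial times a product $\prod_{j<n}K_{\nu_j}(2\pi y_j)$ of Bessel functions,
and $K_\nu(y)\ll y^{-N}$ on $\R_+$ for every $N>|\nu|$. The first assertion follows
by induction, as does the fact that $\Psi_a$ is bounded by a monomial. The second
then follows from $[t]^s=\prod_jy_j^{js}$.
\end{proof}

Two routine points will be used throughout. First, $\Psi_a(t)$, $\Phi_b(t)$ and
their pairings, when written out in full, are Laplace transforms of positive
measures as functions of the parameters. The real parameters for which such an
integral is finite form a convex set, and in the tube over the interior of this set
the integral converges absolutely and is holomorphic. So it is enough to compute
with real parameters. All integrands are then positive, and we may integrate in any
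order.

Second, let $h$ be continuous on $\R_+$, and suppose that
$\mathcal M(w)=\int r^{\pm w}h(r)\dm r$ converges absolutely on a vertical line and
is integrable along it. Then
\begin{equation}\label{inv}
 h(1)=\frac1{4\pi i}\int_w\mathcal M(w)\,dw .
\end{equation}
In our applications $\mathcal M$ is a quotient of factors $\GR(w+\text{constant})$,
with two more factors in the numerator than in the denominator. By Stirling's
formula it decays exponentially in vertical strips, locally uniformly in the
parameters. Hence \eqref{inv} applies, and $\int_w$ may be taken along any vertical
line to the right of the poles of the numerator.

\begin{lem}\label{sym}
The functions $\Psi_a$ and $\Phi_b$ are unchanged by permutations of the entries of
$a$ and of $b$.
\end{lem}

This is a case of Jacquet's functional equation \cite{J}; for our normalization of
$\Phi_b$, see \cite[Theorem 3.1]{I}. The appendix derives it from \eqref{def}.

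\subsection{Some identities for $\Psi_a$}

\begin{prop}[cf.\ \cite{GLO1}]\label{pieri}
If $a\in\R^n$ and $c+a_j>0$ for all $j$, then $T_c\Psi_a=L(c,a)\Psi_a$.
\end{prop}

\begin{proof}
Since $T_c$ is the identity in zero variables, it suffices to show that
$T_cQ_d=\GR(c+d)\,Q_dT_c$ when $c+d>0$. Both sides take functions of
$z\in\R_+^{n-1}$ to functions of $u\in\R_+^n$. Put $A_j=u_j^{-2}+z_j^{-2}$ and
$B_j=u_j^2+z_j^2$ for $1\le j<n$, and put $A_n=u_n^{-2}$, $B_0=0$. The kernels of
$T_cQ_d$ and $Q_dT_c$ are, respectively,
\begin{gather*}
 [u]^{-c}[z]^{-d}\int_{\R_+^n}[t]^{c+d}
   \exp\Bigl(-\pi\sum_{j=1}^n\bigl(A_jt_j^2+B_{j-1}t_j^{-2}\bigr)\Bigr)\dm t,\\
 [u]^{d}[z]^{c}\int_{\R_+^{n-1}}[v]^{-c-d}
   \exp\Bigl(-\pi\sum_{j=1}^{n-1}\bigl(A_{j+1}v_j^2+B_jv_j^{-2}\bigr)\Bigr)\dm v .
\end{gather*}
In the first integral, integrate over $t_1$ by \eqref{euler} and substitute
$t_{j+1}=(B_j/A_{j+1})^{1/2}/v_j$. We get the second integral multiplied by
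\[
 \GR(c+d)\Bigl(\frac{B_1\cdots B_{n-1}}{A_1\cdots A_n}\Bigr)^{(c+d)/2}
 =\GR(c+d)\bigl([u][z]\bigr)^{c+d},
\]
because $B_j/A_j=u_j^2z_j^2$.
\end{proof}

For $t,u\in\R_+^n$ and $z\in\R_+^{n-1}$ we have
$k_c((t,1),u)=e^{-\pi u_n^2}k_c(t,u)$ and $k_c(t,(z,1))=e^{-\pi t_n^2}k_c(t,z)$. So,
integrating first over $t$, we find under the same hypothesis that
\begin{align}
 \pr{\Psi_a}{RQ_cf}&=L(c,a)\,\pr{E\Psi_a}{f},\label{A}\\
 \pr{E\Psi_a}{Q_cg}&=L(c,a)\,\pr{R\Psi_a}{g},\label{B}
\end{align}
for all $f\ge0$ on $\R_+^n$ and $g\ge0$ on $\R_+^{n-1}$.

\subsection{Leading terms}

For $f\ge0$, we write $f\nearrow t_1^c\,g$ if $t_1^{-c}f(t)$ increases (weakly) to
$g(t_2,\dots,t_n)$ as $t_1$ decreases to $0$. When $n\ge2$, this clearly implies
$Rf\nearrow t_1^c\,Rg$.

\begin{lem}\label{lead}
If $f\nearrow t_1^c\,g$ and $d>c$, then $Q_df\nearrow t_1^c\,\GR(d-c)\,Q_dg$.
\end{lem}

\begin{proof}
Write $t=(t_1,t')$ and $u=(u_1,u')$, and substitute $u_1=t_1/r$. Then
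\[
 t_1^{-c}Q_df(t)=\iint r^{d-c}e^{-\pi r^2}\,k_d(t',u')\,
   \Bigl\{e^{-\pi u_1^2/t_2^2}\,u_1^{-c}f(u_1,u')\Bigr\}\dm r\dm u'.
\]
The expression in braces increases to $g(u')$ as $t_1$ decreases to $0$. Apply the
monotone convergence theorem and \eqref{euler}.
\end{proof}

\subsection{Unipotent integrals}

This subsection is needed only for $\ell=-1$. Let $\bar X$ be the transpose of $X$.
Both groups carry Lebesgue measure in the matrix entries. For $a\in\C^n$ put
\[
 \gamma(a)=\prod_{j<k}\GR(1+a_j-a_k),\qquad
 \varphi_a(\bar\xi t\kappa)=\delta(t)^{-1/2}\,t_1^{a_n}t_2^{a_{n-1}}\cdots t_n^{a_1},
\]
where $\bar\xi\in\bar X$ and $\kappa\in O(n)$. If $\re a_1>\dots>\re a_n$, then
Jacquet's integral \cite{J} converges absolutely and
\begin{equation}\label{jacquet}
 \delta(t)^{1/2}\Psi_a(t)=\gamma(a)\int_X\varphi_a(\xi t)\,\psi(\xi)^{\pm1}\,d\xi ;
\end{equation}
for the normalization see \cite{St1} and \cite{IS1}. The sign is immaterial, as one
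sees on conjugating by $\diag(1,-1,1,\dots)$.

Let $f$ be rapidly decreasing on $\R_+^n$, with constant $M$ and extension $F$. For
a row vector $x\in\R^{n-1}$ put
$\bar\xi(x)=\bigl(\begin{smallmatrix}1_{n-1}&0\\x&1\end{smallmatrix}\bigr)$. For
$a\in\C^{n-1}$ and $r>0$, define
\[
 f^\sharp(t)=\delta(t)^{-1/2}\int_{\R^{n-1}}F\bigl(t\,\bar\xi(x)\bigr)\,dx,\qquad
 h_a(r)=\pr{f^\sharp(\,\cdot\,,r)}{\Psi_a}.
\]
The same conjugation shows that $f^\sharp$ is unchanged if $F$ is formed with
$\psi^{-1}$.

\begin{prop}\label{unip}
\begin{itemize}
\item[(1)] For $a$ in a bounded set and $\re s$ large, the multiple integral
$h_{a+s}(r)$ converges absolutely. It is continuous in $r$ and holomorphic in
$(a,s)$.
\item[(2)] If $\re w>\re a_1>\dots>\re a_{n-1}>M$, then, with absolute convergence,
\[
 \int_{\R_+}r^w\,h_a(r)\dm r=\frac{\pr{f}{\Psi_{(w,a)}}}{L(1+w,-a)}.
\]
\end{itemize}
\end{prop}

\begin{proof}
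(1) Let $\bar\xi(x)\in X\tau O(n)$, with $\tau\in\R_+^n$, so that
$|F(t\bar\xi(x))|=\delta(t\tau)^{1/2}|f(t\tau)|$. The last row gives
$\tau_n=(1+\|x\|^2)^{1/2}$, and each $\tau_j^{\pm1}$ is at most
$\|\bar\xi(x)^{\pm1}\|\le1+\|x\|$. Given $N_1,\dots,N_{n-1}\ge M$, we can therefore
choose $N_n$ so large that
\[
 \delta(t)^{-1/2}F\bigl(t\bar\xi(x)\bigr)\ll(1+\|x\|)^{-n}\prod_{j=1}^ny_j^{-N_j}.
\]
Now apply Lemma \ref{decay} and dominated convergence. Uniformity in $a$ holds
because $\Psi_{\re a}(t)$ is convex in $\re a$.

(2) Let $e\in\C^n$ have strictly decreasing real parts. Then
\begin{equation}\label{unfold}
 \frac{\pr{f}{\Psi_e}}{\gamma(e)}
 =\int_{\R_+^n}\int_X(F\varphi_e)(t\xi)\,d\xi\dm t
 =\int_{\R_+^n}\int_{\bar X}F(t\bar\xi)\,\varphi_e(t)\,d\bar\xi\dm t .
\end{equation}
The first equality is \eqref{jacquet} followed by $\xi\mapsto t\xi t^{-1}$. The
middle term is the integral of $F\varphi_e$ against an invariant measure on
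$GL_n(\R)/O(n)$, and left translation by the antidiagonal permutation matrix turns
it into the last term. The integral of $|F\varphi_e|$ is a finite multiple of
$\int|f(t)\,t_1^{e_n}\cdots t_n^{e_1}|\dm t$, and \eqref{unfold} is valid for any
measurable $f$ for which it is finite. This is so for our $f$ and $e=(w,a)$.

In the last term of \eqref{unfold} write $t=(t',r)$ and
$\bar\xi=\diag(\bar\xi',1)\,\bar\xi(x)$. Since
$\delta(t)=\delta(t')[t']r^{1-n}$, that term equals
\[
 \int_{\R_+}r^w\Bigl\{\iint F_r(t'\bar\xi')\,\varphi_a(t')\,d\bar\xi'\dm t'\Bigr\}\dm r,
\]
where
\[
 F_r(g)=|\det g|^{-1/2}\,r^{(n-1)/2}\int_{\R^{n-1}}
        F\bigl(\diag(g,r)\,\bar\xi(x)\bigr)\,dx .
\]
The function $F_r$ on $GL_{n-1}(\R)$ transforms by $\psi$ on the left, and it is
right $O(n-1)$-invariant because $dx$ is. It is therefore the extension of
$f^\sharp(\,\cdot\,,r)$. By Fubini's theorem and \eqref{unfold} in rank $n-1$, the
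expression in braces is $h_a(r)/\gamma(a)$ for almost every $r$. Finally,
$\gamma(w,a)=L(1+w,-a)\,\gamma(a)$.
\end{proof}

\section{Zeta integrals on $GL_n\times GL_m$}

Let $a\in\C^n$ and $a'\in\C^m$. In Iwasawa coordinates, the Rankin--Selberg
integral of $W_a^A$ against the $\psi^{-1}$-Whittaker function with parameter $a'$
(and the Gaussian, if $m=n$) is
\[
 I_{n,n}(s)=\pr{E\Psi_a}{\Psi_{a'+s}},\qquad
 I_{n,m}(s)=\pr{R^{n-m}\Psi_a}{\Psi_{a'+s}}\quad(m<n).
\]
The corresponding $L$-factor is $L(s,a\times a')=\prod_{j,k}\GR(s+a_j+a_k')$. We
write $\tilde a=(a_2,\dots,a_n)$, and similarly for $a'$.

\subsection{The cases $m=n$ and $m=n-1$}

\begin{thm}[{\cite[Theorem 2.2]{IS2}}]\label{gl}
If $m=n$ or $n-1$, and $\re(s+a_j+a_k')>0$ for all $j,k$, then
$I_{n,m}(s)=L(s,a\times a')$.
\end{thm}

\begin{proof}
We may absorb $s$ into $a'$ and take the parameters real. By \eqref{B} and
\eqref{A},
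\begin{align*}
 \pr{E\Psi_a}{\Psi_{a'}}&=L(a_1',a)\,\pr{R\Psi_a}{\Psi_{\tilde a'}}&&(m=n),\\
 \pr{R\Psi_a}{\Psi_{a'}}&=L(a_1,a')\,\pr{E\Psi_{\tilde a}}{\Psi_{a'}}&&(m=n-1).
\end{align*}
Applied alternately, these lead to $I_{1,0}=1$.
\end{proof}

\subsection{The case $m=n-2$}

Let $n\ge3$ and $W^\vee(g)=W_a^A(\omega\,{}^tg^{-1})$, where $\omega$ is the
antidiagonal permutation matrix. The other side of the local functional equation
involves
\[
 I^\vee_{n,n-2}(s)=\int_{\R_+^{n-2}}\int_{\R^{n-2}}
 W^\vee\begin{pmatrix}t&&\\x&1&\\&&1\end{pmatrix}
 W^A_{-a'}(t)\,[t]^{s-1}\,dx\,\frac{d^\times t}{\delta(t)} .
\]
By \eqref{shift}, $W^\vee$ is the extension of $\Psi_{-a}$ formed with $\psi^{-1}$.
Hence $|\det g|^{-1/2}W^\vee(\diag(g,1))$ is that of $R\Psi_{-a}$, and
\begin{equation}\label{dual}
 I^\vee_{n,n-2}(s)=\pr{(R\Psi_{-a})^\sharp(\,\cdot\,,1)}{\Psi_{-a'+s}} .
\end{equation}

\begin{thm}[{\cite[Theorems 2.4 and 2.5]{IS2}}]\label{gl2}
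For large $\re s$,
\begin{align*}
 I_{n,n-2}(s)&=L(s,a\times a')\cdot
   \frac1{4\pi i}\int_w\frac{L(w,-a)}{L(s+w,a')}\,dw,\\
 I^\vee_{n,n-2}(s)&=L\bigl(s,(-a)\times(-a')\bigr)\cdot
   \frac1{4\pi i}\int_w\frac{L(w,-a)}{L(1-s+w,a')}\,dw .
\end{align*}
\end{thm}

\begin{proof}
If $-a'$ has strictly decreasing real parts, the second formula follows from
\eqref{dual}, Proposition \ref{unip}(2), Theorem \ref{gl} and \eqref{inv}. It
extends to all $a'$ by Proposition \ref{unip}(1).

For the first formula, absorb $s$ into $a'$ and put
$h(r)=\int\Psi_a(t,1,r)\Psi_{a'}(t)\dm t$. This is continuous by Lemma \ref{decay}.
We compute $\mathcal M(w)=\int r^{-w}h(r)\dm r$ for real parameters and large $w$.
By definition,
\[
 \Psi_a(t,1,r)=\int_{\R_+^m}\int_{\R_+}k_{a_1}(t,u)\,(r/v)^{a_1}\,G(u_m,1,v,r)\,
   \Psi_{\tilde a}(u,v)\dm v\dm u .
\]
Integrating over $t$ by Proposition \ref{pieri}, and over $r$ by \eqref{euler}, we
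get
\[
 \mathcal M(w)=L(a_1,a')\,\GR(w-a_1)\iint v^{-w}G(u_m,1,v)\,\Psi_{a'}(u)\,
   \Psi_{\tilde a}(u,v)\dm v\dm u .
\]
Replace $\Psi_{a'}(u)$ by $L(w,a')^{-1}\int k_w(z,u)\Psi_{a'}(z)\dm z$, and note that
\[
 k_w(z,u)\,v^{-w}G(u_m,1,v)=k_w\bigl((z,1),(u,v)\bigr)
   =k_w\bigl((u,v)^*,(z,1)^*\bigr).
\]
By \eqref{shift} and Proposition \ref{pieri}, the integral over $(u,v)$ is now
$L(w,-\tilde a)\Psi_{\tilde a}(z,1)$. Thus
\[
 \mathcal M(w)=L(a_1,a')\,\pr{R\Psi_{\tilde a}}{\Psi_{a'}}\,\frac{L(w,-a)}{L(w,a')},
\]
and we conclude by Theorem \ref{gl} and \eqref{inv}.
\end{proof}

\section{Zeta integrals on $SO_{2n+1}\times GL_m$}

Let $a\in\C^m$, $b\in\C^n$ and $\ell=m-n$. With
$d\mu(t)=[t]^{s-m/2}\delta(t)^{-1}d^\times t$, the zeta integrals in question are
\begin{align*}
 J_1(s)&=\int_{\R_+^n}W_a^A(\diag(t,1))\,W_b^B(\iota(t))\,d\mu(t),\\
 J_0(s)&=\int_{\R_+^n}W_a^A(t)\,W_b^B(\iota(t))\,d\mu(t),\\
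 J_{-1}(s)&=\int_{\R_+^{n-1}}\int_{\R^{n-1}}W_a^A(t)\,
   W_b^B\bigl(\iota(\bar\xi(x)\diag(t,1))\bigr)\,dx\,d\mu(t).
\end{align*}
In the last of these, moving $\bar\xi(x)$ to the right of $\diag(t,1)$ produces the
Jacobian $[t]^{-1}$. Since $\delta(t,1)=\delta(t)[t]$, we obtain
\begin{equation}\label{J}
 J_1(s)=\pr{R\Psi_{a+s}}{\Phi_b},\quad
 J_0(s)=\pr{\Psi_{a+s}}{\Phi_b},\quad
 J_{-1}(s)=\pr{\Psi_{a+s}}{\Phi_b^\sharp(\,\cdot\,,1)} .
\end{equation}

For $a\in\R_+^n$, define
\[
 C_n(a)=\pr{\Psi_a}{\Phi_0}\big/L(0,a)^{2n}\ \in(0,\infty].
\]
Our first proposition settles the dependence on $b$, and the second finds $C_n$.

\begin{prop}\label{free}
Let $a,b\in\R^n$, with $a_j>|b_k|$ for all $j,k$. Then
\begin{align}
 \pr{\Psi_a}{\Phi_b}
 &=L(b_n,a)L(-b_n,a)\,\pr{R\Psi_a}{\Phi_{(b_1,\dots,b_{n-1})}}\label{step}\\
 &=C_n(a)\prod_{k=1}^nL(b_k,a)L(-b_k,a).\label{prod}
\end{align}
\end{prop}

\begin{proof}
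Apply \eqref{A} and then \eqref{B} to the definition \eqref{def} of $\Phi_b$. This
gives \eqref{step}. So on the cube $\max_k|b_k|<\min_ja_j$, the ratio of
$\pr{\Psi_a}{\Phi_b}$ to $\prod_kL(b_k,a)L(-b_k,a)$ is independent of $b_n$. By
Lemma \ref{sym} it is independent of every $b_k$, and hence equals its value at
$b=0$.
\end{proof}

\begin{prop}\label{const}
If $a_1>\dots>a_n>0$, then $C_n(a)=\prod_{j<k}\GR(a_j+a_k)^{-1}$.
\end{prop}

\begin{proof}
We use induction, starting from $C_0=1$. Write $a=(a',c)$, and take
$b=(-c,0,\dots,0)$. Then $\Psi_a$ is obtained from $t_1^{c}$ by applying
$Q_{a_1}\cdots Q_{a_{n-1}}$, and $\Phi_b$ is obtained from $t_1^{-c}$ by applying
$(RQ_0Q_0)^{n-1}RQ_c$. Since $RQ_c1=1$ on $\R_+^0$, Lemma \ref{lead} gives
\[
 \Psi_a\nearrow t_1^{c}\,L(-c,a')\,\Psi_{a'},\qquad
 \Phi_b\nearrow t_1^{-c}\,\GR(2c)\,\GR(c)^{2n-2}\,\Phi_0 ,
\]
with $\Phi_0$ of rank $n-1$. Put
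\[
 h(r)=\int_{\R_+^{n-1}}(\Psi_a\Phi_b)\bigl(r/[t'],\,t'\bigr)\dm t',
 \quad\text{so that}\quad
 \pr{\Psi_{a+\varepsilon}}{\Phi_b}=\int_{\R_+}r^\varepsilon h(r)\dm r .
\]
By monotone convergence, as $r$ decreases to $0$ the function $h(r)$ increases to
\[
 h(0)=L(-c,a')\,\GR(2c)\,L(0,a)^{2n-2}\,C_{n-1}(a')<\infty .
\]
Also $\int_1^\infty r\,h(r)\dm r<\infty$, by Lemma \ref{decay}. Therefore, as
$\varepsilon$ decreases to $0$,
\[
 \frac\varepsilon2\pr{\Psi_{a+\varepsilon}}{\Phi_b}
 =\varepsilon\int_0^1r^{\varepsilon-1}h(r)\,dr+O(\varepsilon)\longrightarrow h(0).
\]

On the other hand, \eqref{prod} says that the left side equals
\[
 \frac\varepsilon2\GR(\varepsilon)\cdot
 L(\varepsilon-c,a')\,\GR(\varepsilon+2c)\,L(\varepsilon,a)^{2n-2}\cdot
 L(\varepsilon+c,a')\,C_n(a+\varepsilon).
\]
Here $\frac\varepsilon2\GR(\varepsilon)\to1$. Moreover
$C_n(a+\varepsilon)\to C_n(a)$, by monotone convergence on $[t]\le1$ and dominated
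convergence on $[t]>1$. Comparing the two limits, we find that
$L(c,a')\,C_n(a)=C_{n-1}(a')$, as required.
\end{proof}

We can now prove the main result.

\begin{thm}[{\cite[Theorem 3.2]{IS2}}]\label{main}
Let $n\ge1$, $a\in\C^m$, $b\in\C^n$ and $\ell=m-n$, and put
\[
 \Lambda(s;a,b)=\frac{\prod_{j=1}^m\prod_{k=1}^n\GR(s+a_j+b_k)\,\GR(s+a_j-b_k)}
      {\prod_{1\le j<k\le m}\GR(2s+a_j+a_k)} .
\]
\begin{itemize}
\item[(1)] Let $\ell=0$ or $1$. If $\re(s+a_j)>|\re b_k|$ for all $j,k$, then
$J_\ell(s)$ converges absolutely and equals $\Lambda(s;a,b)$.
\item[(2)] Let $\ell=-1$. For large $\re s$, the integral $J_{-1}(s)$ converges
absolutely and equals
\[
 \Lambda(s;a,b)\cdot\frac1{4\pi i}\int_w
 \frac{\prod_{k=1}^n\GR(w+b_k)\,\GR(w-b_k)}
      {\prod_{j=1}^{m}\GR(1-s+w-a_j)\,\GR(s+w+a_j)}\,dw .
\]
\end{itemize}
In each case the formula continues $J_\ell(s)$ meromorphically to $\C$.
\end{thm}

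\begin{proof}
(1) By \eqref{J} we may absorb $s$ into $a$. For $\ell=0$, and real parameters with
the $a_j$ distinct, the formula follows from \eqref{prod}, Proposition \ref{const}
and the symmetry of $\Psi_a$. Convexity and holomorphy (\S\ref{conv}) extend it to
the stated domain. For $\ell=1$, apply \eqref{step} in rank $n+1$ with $b_{n+1}=0$,
and use the case $\ell=0$.

(2) Apply Proposition \ref{unip} with $f=\Phi_b$, so that $J_{-1}(s)=h_{a+s}(1)$.
By part (1) of that proposition, we may assume that $a$ has strictly decreasing real
parts. For large $\re w$, its part (2) and the case $\ell=0$ give
\[
 \int_{\R_+}r^wh_{a+s}(r)\dm r
 =\frac{\Lambda\bigl(0;(w,a+s),b\bigr)}{L(1-s+w,-a)}
 =\Lambda(s;a,b)\,\frac{L(w,b)\,L(w,-b)}{L(1-s+w,-a)\,L(s+w,a)} .
\]
The result follows from \eqref{inv}.
\end{proof}

\begin{rem}
Our $J_0$ and $J_1$ are exactly the integrals of \cite{IS2}. In $J_{-1}$ the measure
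$d^\times t$ contributes the constant $2^{n-1}$, where the arXiv version of
\cite{IS2} prints $2^n$. With $2^n$, the factor $1/4\pi i$ has to be replaced by
$1/2\pi i$. This can be seen already for $n=1$, where (2) is the classical formula
$2K_b(2\pi)=\frac1{4\pi i}\int_w\GR(w+b)\GR(w-b)\,dw$.
\end{rem}

\section*{Appendix: Symmetry in the parameters}

We prove Lemma \ref{sym} by changes of variables. Suppose that a variable $v$ enters
an exponent only through $Av^2+Bv^{-2}$. To \emph{reflect} $v$ is to replace it by
$(B/A)^{1/2}/v$. This preserves both the exponent and $d^\times v$. Such
substitutions, used in \cite{GLO1} and \cite{OSZ}, are the birational form of the
Bender--Knuth involutions. The way we compose them below is modeled on
Guti\'errez's involutions on symplectic patterns \cite{Gu}.

The kernel of $Q_cQ_d$ is $\int k_c(t,u)k_d(u,z)\dm u$. The coefficients belonging to
$u_j$ are $A_j=t_{j+1}^{-2}+z_j^{-2}$ and $B_j=t_j^2+z_{j-1}^2$, where terms with
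indices out of range are omitted. Since $B_{j+1}/A_j=t_{j+1}^2z_j^2$, the product of
the $B_j/A_j$ is $[t]^2[z]^2$. Reflecting all the $u_j$ therefore exchanges $[t]/[u]$
with $[u]/[z]$. Thus $Q_cQ_d=Q_dQ_c$, and $\Psi_a$ is symmetric.

For $\Phi_b$ it suffices to show that $RQ_{-c}Q_c\,RQ_{-d}Q_d$ is symmetric in $c$
and $d$. Its kernel, at $t\in\R_+^n$ and $z\in\R_+^{n-2}$, is the integral over
$p\in\R_+^n$ and $q,r\in\R_+^{n-1}$ of
\[
 (m_2/m_1)^c\,(m_4/m_3)^d\cdot k_0((t,1),p)\,k_0(p,q)\,k_0((q,1),r)\,k_0(r,z),
\]
where $(m_1,m_2,m_3,m_4)=([t]/[p],\,[p]/[q],\,[q]/[r],\,[r]/[z])$. Put
$\rho=(p_n^2+r_{n-1}^2)^{1/2}$. We define two maps that preserve $\rho$, the measure,
and the product of the four kernels $k_0$.

Let $\sigma$ reflect all the $q_j$. The product of the $B_j/A_j$ is computed as
before, except that now $A_{n-1}=p_n^{-2}+r_{n-1}^{-2}$. It equals
$[p]^2[r]^2/\rho^2$, and so
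\[
 \sigma:(m_1,m_2,m_3,m_4)\longmapsto(m_1,\ \rho m_3,\ m_2/\rho,\ m_4).
\]

Next, put $B=t_n^2+q_{n-1}^2$ and $B'=q_{n-1}^2+z_{n-2}^2$, with $z_0=0$, and let
$\theta=p_n/r_{n-1}$. Then $d^\times p_n\dm r_{n-1}=d^\times\rho\dm\theta$, and
$p_n$ and $r_{n-1}$ enter the exponent only through
\[
 p_n^2+Bp_n^{-2}+r_{n-1}^2+B'r_{n-1}^{-2}
 =\rho^2+\rho^{-2}\bigl(B+B'+B'\theta^2+B\theta^{-2}\bigr).
\]
Let $\tau$ reflect $p_1,\dots,p_{n-1}$, $r_1,\dots,r_{n-2}$ and $\theta$, keeping
$\rho$ fixed. It sends $(p_n,r_{n-1})$ to $\lambda\,(\sqrt B/p_n,\sqrt{B'}/r_{n-1})$
for some $\lambda>0$. Apart from the common factor $\lambda$, these are the
reflections of $p_n$ and $r_{n-1}$. Hence $[p]\mapsto\lambda[t][q]/[p]$ and
$[r]\mapsto\lambda[q][z]/[r]$, that is,
\[
 \tau:(m_1,m_2,m_3,m_4)\longmapsto(m_2/\lambda,\ \lambda m_1,\ m_4/\lambda,\ \lambda m_3).
\]
The composite $\sigma\tau\sigma$ therefore sends $(m_1,m_2,m_3,m_4)$ to
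$(\eta m_3,\eta m_4,m_1/\eta,m_2/\eta)$ for some $\eta>0$. It exchanges $m_2/m_1$
with $m_4/m_3$, which proves the symmetry. \qed

\begin{thebibliography}{GLO2}

\bibitem[BZ]{BZ} E. Bisi and N. Zygouras,
\emph{Point-to-line polymers and orthogonal Whittaker functions},
Trans. Amer. Math. Soc. \textbf{371} (2019); arXiv:1703.07337.

\bibitem[GPR]{GPR} S. Gelbart, I. Piatetski-Shapiro and S. Rallis,
\emph{Explicit constructions of automorphic $L$-functions},
Lecture Notes in Math. \textbf{1254}, Springer, 1987.

\bibitem[GLO1]{GLO1} A. Gerasimov, D. Lebedev and S. Oblezin,
\emph{Baxter operator and Archimedean Hecke algebra},
Comm. Math. Phys. \textbf{284} (2008); arXiv:0706.3476.

\bibitem[GLO2]{GLO2} A. Gerasimov, D. Lebedev and S. Oblezin,
\emph{New integral representations of Whittaker functions for classical Lie groups},
arXiv:0705.2886.

\bibitem[Gin]{Gin} D. Ginzburg, \emph{$L$-functions for $SO_n\times GL_k$},
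J. Reine Angew. Math. \textbf{405} (1990), 156--180.

\bibitem[Giv]{Giv} A. Givental,
\emph{Stationary phase integrals, quantum Toda lattices, flag manifolds and the
mirror conjecture}, Amer. Math. Soc. Transl. Ser. 2 \textbf{180} (1997), 103--115.

\bibitem[Gu]{Gu} \'A. Guti\'errez,
\emph{Bender--Knuth involutions for types B and C}, arXiv:2311.10659.

\bibitem[I]{I} T. Ishii, \emph{Whittaker functions on orthogonal groups of odd degree},
J. Lie Theory \textbf{23} (2013), 85--112; numbering as in arXiv:1102.2458.

\bibitem[IM]{IM} T. Ishii and T. Miyazaki,
\emph{Calculus of archimedean Rankin--Selberg integrals with recurrence relations},
Represent. Theory \textbf{26} (2022).

\bibitem[IS1]{IS1} T. Ishii and E. Stade,
\emph{New formulas for Whittaker functions on $GL(n,\R)$},
J. Funct. Anal. \textbf{244} (2007), 289--314.

\bibitem[IS2]{IS2} T. Ishii and E. Stade,
\emph{Archimedean zeta integrals on $GL_n\times GL_m$ and $SO_{2n+1}\times GL_m$},
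Manuscripta Math. \textbf{141} (2013), 485--536.

\bibitem[IS3]{IS3} T. Ishii and E. Stade,
\emph{Archimedean zeta integrals on $SO_{2n}\times GL_n$ and $Sp_{2n}\times GL_n$},
arXiv:2610.36489.

\bibitem[J]{J} H. Jacquet,
\emph{Fonctions de Whittaker associ\'ees aux groupes de Chevalley},
Bull. Soc. Math. France \textbf{95} (1967), 243--309.

\bibitem[OSZ]{OSZ} N. O'Connell, T. Sepp\"al\"ainen and N. Zygouras,
\emph{Geometric RSK correspondence, Whittaker functions and symmetrized random
polymers}, Invent. Math. \textbf{197} (2014); arXiv:1210.5126.

\bibitem[So]{So} D. Soudry,
\emph{Rankin--Selberg convolutions for $SO_{2l+1}\times GL_n$: local theory},
Mem. Amer. Math. Soc. \textbf{105} (1993), no.~500.

\bibitem[St1]{St1} E. Stade,
\emph{On explicit integral formulas for $GL(n,\R)$-Whittaker functions},
Duke Math. J. \textbf{60} (1990), 313--362.

\bibitem[St2]{St2} E. Stade,
\emph{Mellin transforms of $GL(n,\R)$ Whittaker functions},
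Amer. J. Math. \textbf{123} (2001), 121--161.

\bibitem[St3]{St3} E. Stade,
\emph{Archimedean $L$-factors on $GL(n)\times GL(n)$ and generalized Barnes
integrals}, Israel J. Math. \textbf{127} (2002), 201--219.

\end{thebibliography}

\end{document}
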